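\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qst}[thm]{Question}
\newtheorem{clm}{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{{\sf dist}}
\newcommand{\sP}{{\sf P}}
\newcommand{\sNP}{{\sf NP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\title{A Nearly Optimal Approximation Technique\\ for Graph Pebbling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pebbling step on a graph trades two pebbles on a vertex for one pebble on a
neighbor. The pebbling number $\pi(G)$ is the least number of pebbles that,
however they are placed, can bring a pebble to any prescribed vertex. Computing
it is $\Pi_2^{\sP}$-hard. When Hurlbert introduced the Weight Function Lemma, he
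raised the possibility that linear optimization gives an approximation algorithm
for $\pi(G)$, perhaps with a constant ratio.

We show that the best ratio attainable in quasi-polynomial time on graphs with
$n$ vertices is $(\lg n)^{1+o(1)}$, unless all of \sNP\ can be decided in
quasi-polynomial time. The algorithm has ratio $O(\lg n\,(\lg\lg n)^2)$. It rests
on a new weight function lemma, in which a tree is replaced by a probability
distribution on walks. It runs in polynomial time on graphs of bounded degree,
and a variant has ratio $O(n^\varepsilon)$ in polynomial time on all graphs. In
the other direction, approximating $\pi(G)$ within any constant factor is
\sNP-hard, and approximating it within $(\lg n)^{1-\varepsilon}$ is \sNP-hard
under quasi-polynomial reductions.
\end{abstract}

\section{Introduction}\label{Intro}

Graph pebbling, which entered the literature with Chung \cite{Chun}, models the
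delivery of a commodity that is used up as it travels. The basic question is how
much stock guarantees a delivery when an adversary decides where the stock is kept.

Let $G$ be a connected graph on $n$ vertices. A {\em configuration} is a function
$C:V(G)\to\{0,1,2,\ldots\}$, and its {\em size} is $|C|=\sum_vC(v)$. A
{\em pebbling step} removes two pebbles from a vertex and adds one to a neighbor.
We call $C$ {\em $r$-solvable} if some sequence of steps puts a pebble on the
{\em root} $r$. The least $t$ for which all configurations of size $t$ are
$r$-solvable is denoted $\pi(G,r)$, and the {\em pebbling number} is
$\pi(G)=\max_r\pi(G,r)$. For a function $w$ on $V(G)$ we put
$w(C)=\sum_vw(v)C(v)$. We write $\lg$ for the binary logarithm.

\subsection{Estimating Pebbling Numbers}\label{Est}

Deciding whether one configuration is $r$-solvable is \sNP-complete
\cite{MilCla,Wats}, and Milans and Clark \cite{MilCla} proved that deciding
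whether $\pi(G)\le k$ is $\Pi_2^{\sP}$-complete. Polynomial algorithms are known
for special classes, among them trees \cite{BCCMW}, graphs of diameter two
\cite{HeHeHu} and split graphs \cite{AlGuHu}. For a general graph of diameter $D$
there are estimates such as
\[
\max\{n,2^D\}\le\pi(G)\le(n-D)(2^D-1)+1
\]
(see \cite{ChaGod}, and \cite{Post} for refinements), but the two sides here can
differ by a factor of order $n$.

The standard tool for better upper bounds is the Weight Function Lemma of Hurlbert
\cite{Hurl}. Take a subtree of $G$ rooted at $r$, and give its other vertices
nonnegative weights $w$ that at least double with each step toward $r$. The lemma
says that every $r$-unsolvable $C$ has $w(C)\le\sum_vw(v)$. Maximizing $|C|$
subject to such inequalities bounds $\pi(G,r)$. The method has been extended
beyond trees \cite{CPXY}, automated \cite{FlPuYe}, and supplied with heuristics
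for choosing the trees \cite{BrMaFi}.

The stated aim of \cite{Hurl} is to find good upper bounds for large graphs in
reasonable time. Its last section asks whether the method gives an approximation
algorithm, whether its ratio is bounded by a constant, and what can be achieved
with polynomially many inequalities. We know of no earlier approximation guarantee
for general graphs beyond those implied by estimates like the one displayed above,
and of no earlier result excluding any constant ratio.

\subsection{Results}\label{Results}

An algorithm has {\em ratio} $\alpha$ if it always returns a number between
$\pi(G)$ and $\alpha\pi(G)$. {\em Quasi-polynomial} time means time
$2^{(\lg n)^{O(1)}}$. All algorithms and reductions in this paper are deterministic.

\begin{thm}\label{Algo}
Given a connected graph $G$ on $n$ vertices and an integer $1\le b\le\lg n$, one
can approximate $\pi(G)$, and each $\pi(G,r)$, with ratio
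$O(2^b\lg n\,(\lg\lg n)^2)$ in time $n^{O((\lg n)/b)}$. In particular:
\begin{enumerate}
\item ratio $O(\lg n\,(\lg\lg n)^2)$ is attainable in time $n^{O(\lg n)}$, and in
fact in time $n^{O(\lg\Delta)}$ if $G$ has maximum degree $\Delta\ge2$;
\item for each fixed $\varepsilon>0$, ratio $O(n^\varepsilon)$ is attainable in
polynomial time.
\end{enumerate}
\end{thm}

\begin{thm}\label{Hard}
The following hold for the approximation of $\pi(G)$.
\begin{enumerate}
\item If some polynomial algorithm has constant ratio, then $\sP=\sNP$.
\item If some quasi-polynomial algorithm has ratio $O((\lg n)^{1-\varepsilon})$
for a fixed $\varepsilon>0$, then every problem in \sNP\ can be decided in
quasi-polynomial time.
\item If some quasi-polynomial algorithm has ratio $o(\lg n/(\lg\lg n)^2)$, then
every problem in \sNP\ can be decided in time $O(2^{m^\gamma})$ on inputs of size
$m$, for every $\gamma>0$.
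\end{enumerate}
\end{thm}

Thus linear optimization does approximate the pebbling number. Under the usual
complexity assumptions, no efficient method of any kind has a constant ratio, and
the best quasi-polynomial ratio is $\lg n$ up to a factor $O((\lg\lg n)^2)$ in
either direction.

The main tool for Theorem \ref{Algo} is the Branching Weight Function Lemma
\ref{bwfl}. Its hypothesis is a linear system with one variable per path, of a kind
developed for max-min allocation \cite{BaChGu,ChChKh,BamRoh}. The closest work is
that of Bamas, Li and Rohwedder \cite{BaLiRo}, who round such systems for labeled
binary trees while exceeding given capacities by a polylogarithmic factor. We need
a different conclusion: it must hold for every configuration of large weight,
however uneven, and it may lose only about one logarithm. The tradeoff in $b$ is a
form of height reduction \cite{Zeli,BaLiRo}, and we combine inequalities by the
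multiplicative weights method \cite{ArHaKa}.

Theorem \ref{Hard} starts from a set system in the style of Lund and Yannakakis
\cite{LunYan}, which we iterate following the idea of Halperin and Krauthgamer for
group Steiner trees \cite{HalKra} (see also \cite{HKKSW}). This alone does not give
a gap in pebbling numbers, because the remainders stranded at each level of a tree
can cost as much as the iteration gains. We avoid those losses by splitting necklaces.

\section{The Branching Weight Function Lemma}\label{BWFL}

It is convenient to record a solution by its history. A {\em pebble tree} for $C$
and $r$ is a finite rooted tree whose nodes are labeled by vertices of $G$, such that
\begin{itemize}
\item the root, which has depth $0$, is labeled $r$;
\item a nonleaf labeled $v$ has exactly two children, both labeled by the same
neighbor of $v$;
\item for each vertex $y$, at most $C(y)$ leaves are labeled $y$.
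\end{itemize}
By tracing each pebble back to the two that made it, we see that $C$ is
$r$-solvable exactly when it has a pebble tree. As in any full binary tree,
\begin{equation}\label{kraft}
\sum_{\text{leaves }z}2^{-{\sf depth}(z)}=1 .
\end{equation}
A random descent from the root of a pebble tree traces a random walk in $G$. Our
strategies keep only certain linear properties of such a walk.

\subsection{Branching Strategies}\label{Strat}

Fix $r$ and an integer $h\ge2$. A {\em route} $\ell$ consists of a walk
$v_0v_1\cdots v_d$ with $v_0=r$ and length $d=d(\ell)<h$, together with a
{\em source} $x(\ell)$, which is either a vertex or {\em blank}. If the source is a
vertex, we put $s(\ell)=2^{\dist(x(\ell),v_d)}$. That many pebbles on the source can
bring one pebble to $v_d$.

Let $P$ be a probability distribution on routes. For a walk $p=v_0\cdots v_j$, let
$P(p)$ be the probability that the walk of the route begins with $p$. Given a
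configuration $a$, we call $P$ a {\em branching strategy} of {\em height} $h$ and
{\em capacity} $a$ if
\begin{equation}\label{cap1}
s(\ell)\le a(x(\ell))\quad\text{whenever $P(\ell)>0$ and $x(\ell)$ is not blank,}
\end{equation}
and if, for every walk $p=v_0\cdots v_j$ from $r$ and every vertex $y$,
\begin{equation}\label{cap2}
\sum_{\substack{\ell\text{ begins with }p\\ x(\ell)=y}}
2^{d(\ell)+1-j}\,s(\ell)\,P(\ell)\ \le\ a(y)\,P(p).
\end{equation}
The {\em weight function} of $P$ is $w(y)=\Pr[x(\ell)=y]/a(y)$, with $w(y)=0$ when
$a(y)=0$. Put
\[
\kappa=12(1+\ln 2h)\qquad\text{and}\qquad
\theta(h)=\lceil 8\kappa h\ln(4\kappa h)\rceil+2=O(h\lg^2h).
\]

\begin{lem}{\sf [Branching Weight Function Lemma]}\label{bwfl}
If $w$ is the weight function of a branching strategy of height $h$, then every
$r$-unsolvable configuration $C$ satisfies $w(C)<\theta(h)$.
\end{lem}

The proof builds a solution recursively. To get two pebbles onto a vertex we bring
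the first in a random way, and bring the second using what is left. A potential
function shows that the first pebble seldom takes what the second one needs.

\begin{proof}
Suppose that $w(C)\ge\theta(h)$. We show that $C$ is $r$-solvable.

Arrange the walks and routes of positive probability in a rooted tree. Its internal
nodes are the walks, ordered by extension, and each route is a leaf whose parent is
its walk. For a descendant $q$ of $u$ write $P(q|u)=P(q)/P(u)$. Let
$\rho(y)=C(y)/a(y)$, with $\rho(y)=0$ when $a(y)=0$. Let $\Lambda$ be the set of
nonblank leaves $\ell$ with $\rho(x(\ell))\ge2$, and give each of them the mass
$\mu(\ell)=P(\ell)\rho(x(\ell))$. Then
\begin{equation}\label{mass}
\mu(\Lambda)\ge w(C)-2,\qquad\text{and}\qquad
s(\ell)\le C(x(\ell))/2\quad\text{for all }\ell\in\Lambda,
\end{equation}
the second inequality by (\ref{cap1}). For $A\subseteq\Lambda$, let $A_u$ be the
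part of $A$ in the subtree of $u$, and let $m_u(A)=\mu(A_u)/P(u)$. Throughout, $R$
and $R'$ are configurations that are at most $C$ at every vertex.

\medskip\noindent{\em Packings.}
We attach a function $L_u$ on $V(G)$ to every node $u$. For a nonblank leaf,
$L_\ell$ is the configuration of $s(\ell)$ pebbles on $x(\ell)$, and for a blank
leaf it is zero. For an internal node, $L_u=2\sum_qP(q|u)L_q$, summed over the
children of $u$. Conditions (\ref{cap1}) and (\ref{cap2}) say that $L_u\le a$ for
all $u$. Hence the pointwise product $\rho L_u$ is at most $C$.

A leaf $\ell\in\Lambda$ has the single {\em bundle} $L_\ell$, and other leaves have
none. A bundle of an internal node is a sum of two bundles of its children, where
the same child may be used twice. By induction, a bundle of the walk $v_0\cdots v_j$
can put two pebbles on $v_j$, since a bundle of any child can put one there.

A {\em packing} at $(u,R)$ assigns weights $z_S\ge0$ to the bundles $S\le R$ of $u$
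so that $\sum_Sz_SS\le\rho L_u$. Let $F_u(R)$ be the largest total weight of a
packing. It is nondecreasing in $R$. If $\ell\in\Lambda$ and
$R(x(\ell))\ge s(\ell)$, then $F_\ell(R)=\rho(x(\ell))$. It suffices to show that
$F_u(C)>0$ when $u$ is the root of the tree.

For internal $u$ put $\bar F_u(R)=\sum_qP(q|u)F_q(R)$. Averaging optimal packings of
the children gives weights $z^R$ on their bundles, with total $\bar F_u(R)$ and with
$\sum_Sz^R_SS\le\rho L_u/2$. Let $S(u,R)$ be a random bundle with distribution
$z^R/\bar F_u(R)$, or the zero configuration if $\bar F_u(R)=0$. When
$\bar F_u(R)>0$ we have
\begin{equation}\label{spread}
\E\,S(u,R)\le\frac{C}{2\bar F_u(R)}
\end{equation}
at every vertex, and in all cases
\begin{equation}\label{recur}
F_u(R)\ge\E\,\bar F_u\bigl(R-S(u,R)\bigr).
\end{equation}
Indeed, (\ref{recur}) is trivial if $\bar F_u(R)=0$. Otherwise let each pair
$(S,S')$ contribute the weight $z^R_Sz^{R-S}_{S'}/\bar F_u(R)$ to the bundle
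$S+S'\le R$. The total weight is the right side of (\ref{recur}). The weighted sum
of the terms $S'$ is at most $\rho L_u/2$. So is that of the terms $S$, because
$\bar F_u(R-S)\le\bar F_u(R)$. Thus we have a packing at $(u,R)$.

\medskip\noindent{\em The potential.}
Let $\varphi(m)=\kappa\ln(1+m)+m/(4h)$, which is concave and increasing. For a node
$p$ and a set $A\subseteq\Lambda_p$ define
\[
\Psi_R(A)=\sum_{\ell\in A}\mu(\ell)\left(\frac{R(x(\ell))}{C(x(\ell))}-\frac12\right)
\qquad\text{and}\qquad
\Gamma_p(A)=\sum_uP(u)\,\varphi(m_u(A)),
\]
where $u$ ranges over the internal nodes of the subtree of $p$ (including $p$, if it
is internal). Call $A$ {\em optimal} for $(p,R)$ if it maximizes $\Psi_R-\Gamma_p$
over the subsets of $\Lambda_p$. Given such an $A$ and a proper descendant $q$ of
$p$, define the {\em slack}
\[
\sigma(q)=\sum_u\varphi'(m_u(A)),
\]
summed over the nodes $u$ on the path from $p$ to the parent of $q$.

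\begin{clm}\label{stable}
Let $A$ be optimal for $(p,R)$, and let $q$ be a proper descendant of $p$.
\begin{enumerate}
\item[(a)] If $q\in A$, then $R(x(q))/C(x(q))\ge\frac12+\sigma(q)$.
\item[(b)] If $R'\le R$ and $A'$ is optimal for $(q,R')$, then
$\sigma(q)\,\mu(A_q\setminus A')\le\Psi_R(A_q)-\Psi_{R'}(A_q)$.
\end{enumerate}
\end{clm}

To prove this, let $B\subseteq A_q$. Deleting $B$ from $A$ lowers $m_u$ by
$\mu(B)/P(u)$ at each ancestor $u$ of $q$. The optimality of $A$ and the concavity
of $\varphi$ therefore give
\begin{equation}\label{delete}
\Psi_R(B)\ \ge\ \Gamma_p(A)-\Gamma_p(A\setminus B)\ \ge\
\Gamma_q(A_q)-\Gamma_q(A_q\setminus B)+\sigma(q)\mu(B).
\end{equation}
Taking $B=\{q\}$ proves (a). For (b) take $B=A_q\setminus A'$. By the optimality of
$A'$, and then by concavity and $A_q\setminus B\subseteq A'$,
\[
\Psi_{R'}(B)\ \le\ \Gamma_q(A'\cup B)-\Gamma_q(A')\ \le\
\Gamma_q(A_q)-\Gamma_q(A_q\setminus B).
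\]
Subtracting this from (\ref{delete}) gives
$\sigma(q)\mu(B)\le\Psi_R(B)-\Psi_{R'}(B)$. Every leaf contributes a nonnegative
amount to $\Psi_R-\Psi_{R'}$, so (b) follows.

\begin{clm}\label{half}
If $A$ is optimal for $(p,R)$, then $F_p(R)\ge m_p(A)/2$.
\end{clm}

We prove this for all $R$ at once, by induction on the height of the subtree of $p$.
We may assume that $A\ne\emptyset$. If $p$ is a leaf, optimality gives
$R(x(p))\ge C(x(p))/2\ge s(p)$, so $F_p(R)=m_p(A)$.

Now let $p$ be internal. Choose a leaf $\ell\in A$ with probability proportional to
its mass, and reveal the path $p=u_0,u_1,\ldots,u_k=\ell$ one node at a time. Put
$R_0=R$ and $R_{j+1}=R_j-S_j$. Here $S_j$ is a fresh sample of $S(u_j,R_j)$,
independent of the rest of the path given $(u_j,R_j)$. Iterating (\ref{recur}) gives
\begin{equation}\label{survive}
F_p(R)\ \ge\ \sum_{\ell'\in A}P(\ell'|p)\,\E[F_{\ell'}(R_k)\mid\ell=\ell']
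\ \ge\ m_p(A)\Pr\bigl[R_k(x(\ell))\ge s(\ell)\bigr].
\end{equation}
We show that the last probability is at least $1/2$.

Write $m_j=m_{u_j}(A)$. Let $\sigma_0=0$ and $\sigma_j=\sigma(u_j)$ for $j\ge1$, so that
\[
\sigma_{j+1}-\sigma_j=\frac{\kappa}{1+m_j}+\frac1{4h}.
\]
Note that $\sigma_{j+1}$ is determined by $u_j$, and equals $\sigma(q)$ for every
child $q$ of $u_j$. Define
\[
D_j=\frac{\Psi_R(A_{u_j})-\Psi_{R_j}(A_{u_j})}{\mu(A_{u_j})},\qquad
X_0=0,\qquad X_j=\frac{D_j}{\sigma_j}\quad(j\ge1).
\]
Thus $D_j$ is the $\mu$-average of $(R-R_j)/C$ over the sources of the leaves in $A_{u_j}$.

Condition on the process up to $(u_j,R_j)$, and suppose that $u_j$ is internal and
$X_j\le1/2$. For each child $q$ of $u_j$ choose a set $A'(q)$ that is optimal for
$(q,R_j)$. Summing Claim \ref{stable}(b) over the children gives
\[
\sum_q\mu\bigl(A_q\setminus A'(q)\bigr)\le\frac{D_j}{\sigma_{j+1}}\,\mu(A_{u_j})
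\le\frac12\,\mu(A_{u_j}).
\]
By the induction hypothesis,
\[
\bar F_{u_j}(R_j)\ge\sum_q\frac{\mu(A'(q))}{2P(u_j)}\ge\frac{m_j}4 .
\]
Now (\ref{spread}) and $S_j\le C$ show that
$\E S_j\le\min\{1,2/m_j\}\,C\le 3C/(1+m_j)$. The node $u_{j+1}$ equals $q$ with
probability $\mu(A_q)/\mu(A_{u_j})$, independently of $S_j$. So the conditional
expectation of $D_{j+1}$ is at most $D_j+3/(1+m_j)$, and that of $X_{j+1}$ is at most
\[
X_j+\frac3\kappa\cdot\frac{\sigma_{j+1}-\sigma_j}{\sigma_{j+1}} .
\]
We always have $\sigma_1\ge1/(4h)$, and $\sigma_k\le1/2$ by Claim \ref{stable}(a). Hence
\[
\sum_{j<k}\frac{\sigma_{j+1}-\sigma_j}{\sigma_{j+1}}\le1+\ln\frac{\sigma_k}{\sigma_1}
\le1+\ln2h=\frac\kappa{12}.
\]
Let $\tau$ be the first $j$ for which $X_j>1/2$ or $u_j$ is a leaf. Summing the
expected increments up to $\tau$ gives $\E X_\tau\le1/4$. By Markov's inequality,
with probability at least $1/2$ we have $X_\tau\le1/2$, and then $\tau=k$. In that
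event Claim \ref{stable}(a) gives
\[
\frac{R_k(x(\ell))}{C(x(\ell))}=\frac{R(x(\ell))}{C(x(\ell))}-D_k
\ge\frac12+\sigma_k-\frac{\sigma_k}2\ge\frac12 .
\]
With (\ref{mass}) and (\ref{survive}), this proves Claim \ref{half}.

\medskip\noindent{\em The root.}
Let $p$ be the root of the tree and put $m=\mu(\Lambda)$. The internal nodes lie at
depths $0,\ldots,h-1$. By Jensen's inequality, each depth contributes at most
$\varphi(m)$ to $\Gamma_p(\Lambda)$. Hence
\[
\Psi_C(\Lambda)-\Gamma_p(\Lambda)\ge\frac m2-h\varphi(m)=\frac14\bigl(m-Q\ln(1+m)\bigr),
\qquad\text{where }Q=4\kappa h.
\]
By (\ref{mass}) we have $m\ge2Q\ln Q$. Since $m/\ln(1+m)$ is increasing and
$1+2Q\ln Q<Q^2$, the right side is positive. So an optimal set for $(p,C)$ is
nonempty, and Claim \ref{half} gives $F_p(C)>0$.
\end{proof}

\subsection{Linear Optimization}\label{LinOpt}

From now on $h=\lceil2\lg n\rceil+2$. Fix $1\le b\le\lg n$. For all vertices $u,v$
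and all $1\le i\le b$, fix one walk of length $i$ from $u$ to $v$, if there is one.
Call a route {\em standard} if its walk is a concatenation of fixed walks, all of
length $b$ except perhaps the last. (The walk of length $0$ is allowed.) There are
at most $h\,n^{\lceil h/b\rceil}(n+1)=n^{O((\lg n)/b)}$ standard routes.

For a configuration $c$, let ${\bf P}_c$ be the problem of finding a branching
strategy of height $h$ and capacity $2^bc$ that uses only standard routes and whose
source is blank with probability at most $1/2$. Once the routes that violate
(\ref{cap1}) are discarded, this is a linear feasibility problem in the variables
$P(\ell)$.

\begin{lem}\label{feasible}
If $c$ is $r$-solvable, then ${\bf P}_c$ is feasible.
\end{lem}

\begin{proof}
Take a pebble tree for $c$ and $r$. Its {\em end nodes} are the leaves of depth less
than $h-1$ and all nodes of depth $h-1$. We give each end node a source, which may be
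blank. An end node with label $v$ and source $y$ has {\em cost} $2^{\dist(y,v)}$.

A leaf of depth less than $h-1$ takes its own label as its source. Next, suppose that
$f(v)$ nodes of depth $h-1$ have label $v$, and that their subtrees contain $c(y,v)$
leaves with label $y$ in all. Applying (\ref{kraft}) to these subtrees gives
\[
\sum_yc(y,v)2^{-\dist(y,v)}\ge f(v).
\]
So we can give sources to all but at most $n$ of these $f(v)$ nodes, using each $y$ at
most $\lfloor c(y,v)2^{-\dist(y,v)}\rfloor$ times. The others are blank. For each $y$,
the end nodes with source $y$ now have total cost at most $c(y)$.

Descend from the root by fair coin flips until an end node is reached. Its source is
blank with probability at most $n^22^{1-h}\le1/2$. The labels of the descent form a
walk of some length $d<h$. Cut this walk into blocks of $b$ steps, the last perhaps
shorter, and replace each block by the fixed walk with the same ends and length.
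Together with the source, this is a random standard route $\ell$, and $s(\ell)$ is the
cost of the end node. Thus (\ref{cap1}) holds.

To check (\ref{cap2}), fix $j$ and let $z$ be the node of the descent at depth
$\min\{j+b-1,d\}$. Since $b\lceil j/b\rceil\le j+b-1$, the node $z$ determines whether
$\ell$ begins with a given walk $p$ of length $j$. Given $z$, an end node of depth $d$
in its subtree is reached with probability $2^{{\sf depth}(z)-d}$. Therefore
\[
\E\bigl[2^{d+1-j}s(\ell)\,{\bf 1}_{x(\ell)=y}\bigm|z\bigr]
\le2^{{\sf depth}(z)+1-j}c(y)\le2^bc(y).
\]
Averaging over the nodes $z$ that lead to $p$ gives (\ref{cap2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Algo}]
It suffices to treat one root $r$. Let $\theta=\theta(h)=O(\lg n\,(\lg\lg n)^2)$. For
an integer $Y\ge n$ we describe a test that proves either $\pi(G,r)>Y$ or
$\pi(G,r)\le2^{b+5}\theta Y$.

Start with $\lambda_1(y)=1$ for all vertices $y$, and run $T=\lceil32n\ln n\rceil$
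rounds. In round $t$, let $q_t=\lambda_t/\sum_y\lambda_t(y)$. Put
$c_t(y)=\lfloor4Yq_t(y)\rfloor$ if $q_t(y)\ge1/(2n)$, and $c_t(y)=0$ otherwise. Then
$|c_t|\ge2Y-n\ge Y$, and every nonzero value satisfies $Y/n\le c_t(y)\le4Yq_t(y)$.

If ${\bf P}_{c_t}$ is infeasible, then $c_t$ is $r$-unsolvable by Lemma
\ref{feasible}. Hence $\pi(G,r)>Y$, and we stop. Otherwise let $w_t$ be the weight
function of a solution, and put $g_t=2^bYw_t$. On the support of $c_t$ we have
$g_t(y)=Y\Pr[x(\ell)=y]/c_t(y)$, so
\[
0\le g_t\le n\qquad\text{and}\qquad\sum_yq_t(y)g_t(y)\ge\frac18 .
\]
Set $\lambda_{t+1}(y)=\lambda_t(y)\bigl(1-g_t(y)/(2n)\bigr)$.

Suppose that all $T$ rounds are completed. Since $1-z\ge\exp(-2z)$ for $0\le z\le1/2$,
every vertex $y$ satisfies
\[
\exp\Bigl(-\frac1n\sum_tg_t(y)\Bigr)\le\lambda_{T+1}(y)\le\sum_v\lambda_{T+1}(v)
\le n\exp\Bigl(-\frac T{16n}\Bigr).
\]
Thus $\sum_tg_t(y)\ge T/32$, and the average of $w_1,\ldots,w_T$ is at least
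$1/(2^{b+5}Y)$ at every vertex. By Lemma \ref{bwfl}, every $r$-unsolvable $C$ has
$|C|<2^{b+5}\theta Y$, as required.

Run the test for $Y=n,2n,4n,\ldots$ until it gives an upper bound, and return that
bound. Because $\pi(G,r)\ge n$, the last $Y$ is at most $2\pi(G,r)$. So the ratio is at
most $2^{b+6}\theta$.

Since $\pi(G,r)\le n2^n$, there are $O(n)$ tests, and the coefficients of each
${\bf P}_{c_t}$ have $O(n)$ bits. The running time is therefore polynomial in $n$ and
the number of standard routes. For part 1 take $b=1$, and note that there are at most
$h\Delta^h(n+1)$ routes. For part 2 assume that $\varepsilon\le1$ and take
$b=\lceil(\varepsilon/2)\lg n\rceil$.
\end{proof}

\section{Hardness of Approximation}\label{Hardness}

Theorem \ref{Hard} will follow from a single reduction.

\begin{thm}\label{Gap}
Given a {\rm 3SAT} formula $\cF$ of size $m\ge2$ and an integer $K\ge1000$, one can
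construct in time $m^{O(K\lg K)}$ a connected graph $G$ on at least $2^K$ vertices and
an integer $N$ such that
\begin{enumerate}
\item if $\cF$ is satisfiable, then $\pi(G)\le N$;
\item if $\cF$ is unsatisfiable, then $\pi(G)>KN/16000$.
\end{enumerate}
\end{thm}

Fix $\cF$ and $K$, and put $g=\lceil\lg K\rceil$. We use three published results.

\medskip\noindent{\em Label cover} \cite{ALMSS,Raz} (for the biregular form see
\cite{Feig}). In time $m^{O(\lg K)}$ one can construct a biregular bipartite graph with
sides $U,W$ and edge set $E$, an alphabet $\Sigma$ of size $K^{O(1)}$, and maps
$p_e:\Sigma\to\Sigma$ for $e\in E$, with the following property. Say that a labeling
$\chi:U\cup W\to\Sigma$ {\em satisfies} the edge $e=uv$, where $u\in U$, if
$p_e(\chi(u))=\chi(v)$. If $\cF$ is satisfiable, some labeling satisfies every edge.
If not, no labeling satisfies more than a fraction $K^{-6}$ of the edges.

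\medskip\noindent{\em Small bias} \cite{NaoNao}. In time $K^{O(1)}$ one can construct a
multiset $\Phi$ of functions $\Sigma\to\{0,1\}$ such that, for uniformly random
$f\in\Phi$ and every nonempty $I\subseteq\Sigma$,
\[
\Bigl|\E\prod_{\alpha\in I}(-1)^{f(\alpha)}\Bigr|\le K^{-2}.
\]

\medskip\noindent{\em Necklace splitting} \cite{GolWes,AloWes}. A string of beads in $k$
colors, with an even number of each color, can be cut in at most $k$ places so that the
resulting intervals can be divided into two groups, each with half the beads of every color.

\medskip
Replace each vertex of $U$ by $4^g|W|$ copies, each vertex of $W$ by $4^g|U|$ copies,
and each edge by a complete bipartite graph carrying the same map. The label cover
property is preserved, as one sees by keeping one random copy of each vertex. So we may
assume that the graph is regular, with $M=|U|+|W|\ge4^g$ vertices. Each vertex then lies
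in a fraction $2/M$ of the edges.

\subsection{Covering Trees}\label{Cover}

Let $\Omega=E\times\Phi$. For $u\in U$, $v\in W$ and $\alpha\in\Sigma$, define
\[
\Omega(u,\alpha)=\{(e,f):u\in e,\ f(p_e(\alpha))=1\},\qquad
\Omega(v,\alpha)=\{(e,f):v\in e,\ f(\alpha)=0\}.
\]
Each of these sets has density at most $(1+K^{-2})/M$ in $\Omega$. Together they cover
$\Omega$, since each $f$ either takes the value $0$ or is identically $1$.

Let $\cD$ be the tree whose nodes at level $j$, for $0\le j\le K$, are the sequences
$((z_1,\alpha_1),\ldots,(z_j,\alpha_j))$ with terms in $(U\cup W)\times\Sigma$, ordered
by extension. Let $X=\Omega^K$. The node above {\em covers} $x\in X$ if
$x_i\in\Omega(z_i,\alpha_i)$ for all $i\le j$. Subtrees of $\cD$ always contain its root,
and $T_j$ denotes level $j$ of a subtree $T$. We say that $T$ covers $x$ if some node of
$T_K$ does.

\begin{lem}\label{covering}
If $\cF$ is satisfiable, then some complete $M$-ary subtree of $\cD$ of depth $K$ covers
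all of $X$. If $\cF$ is unsatisfiable, then every subtree $T$ with $|T_j|\le18M^j$ for
all $j$ covers at most $400|X|/K$ elements of $X$.
\end{lem}

\begin{proof}
If $\chi$ satisfies every edge, then the $M$ sets $\Omega(z,\chi(z))$ partition $\Omega$.
The sequences of pairs $(z,\chi(z))$ form the required subtree.

Suppose now that $\cF$ is unsatisfiable. For $\beta\ge0$ let
\[
\psi(\beta)=-2\ln\frac{1+\exp(-\beta)}2=\beta-2\ln\cosh\frac\beta2 .
\]
This function is increasing and concave with $\psi(0)=0$, so it is subadditive. From
$\ln\cosh z\ge z^2/2-z^4/12$ we get $\psi(\beta)\le\beta-\beta^2/5$ for $\beta\le1$.

We may assume that $T_K\neq\emptyset$. Put $\beta_u=1$ for $u\in T_K$. For any other node
of $T$ put $\beta_u=\frac1M\sum_q\psi(\beta_q)$, summed over its children in $T$. Let
$\bar\beta_j=\sum_{u\in T_j}\beta_u/(18M^j)$. Then $\bar\beta_K\le1$, and Jensen's
inequality gives $\bar\beta_j\le\psi(\bar\beta_{j+1})$. Hence
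$1/\bar\beta_j\ge1/\bar\beta_{j+1}+1/5$, so $\bar\beta_0\le5/K$.

For uniformly random $x\in X$, let $Y_j$ be the sum of $\beta_u$ over the nodes
$u\in T_j$ that cover $x$. Thus $Y_0\le90/K$. We claim that
\begin{equation}\label{laplace}
\E\exp(-Y_{j+1})\ge\E\exp(-Y_j)-102K^{-2}\qquad(0\le j<K).
\end{equation}
Summing (\ref{laplace}) gives $\E[1-\exp(-Y_K)]\le192/K$. When $T$ covers $x$ we have
$Y_K\ge1$, and so $1-\exp(-Y_K)>1/2$. Thus the lemma follows from (\ref{laplace}).

To prove (\ref{laplace}), fix $x_1,\ldots,x_j$. Let $\cC$ be the set of nodes in $T_{j+1}$
whose parents cover $x$, so that $Y_j=\frac1M\sum_{q\in\cC}\psi(\beta_q)$. For an edge $e$,
let $\cC_e$ consist of the nodes in $\cC$ whose last term $(z,\alpha)$ has $z\in e$. When
$x_{j+1}=(e,f)$, only the nodes of $\cC_e$ can contribute to $Y_{j+1}$. Each of them does so
exactly when $f$ takes a required value at one point of $\Sigma$. Call $e$ {\em bad} if two
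nodes of $\cC_e$ require different values at the same point. This means that their last
terms are $(u,\alpha)$ and $(v,p_e(\alpha))$, where $e=uv$ and $u\in U$.

Label each vertex $z$ with a uniformly random $\alpha$ among those for which $(z,\alpha)$ is
a last term in $\cC$, and arbitrarily if there is none. A bad edge with $|\cC_e|\le K^2$ is
satisfied with probability at least $K^{-4}$, so such edges form at most a fraction $K^{-2}$
of $E$. Applying Markov's inequality to $|\cC_e|$, we obtain
\begin{equation}\label{bad}
\Pr[e\text{ is bad}]\le K^{-2}\bigl(1+2|\cC|/M\bigr).
\end{equation}

Fix an edge $e$ that is not bad. Let $\gamma_\alpha$ be the sum of $\beta_q$ over the
$q\in\cC_e$ whose requirement is at the point $\alpha$. Then, with signs that do not depend
on $f$,
\[
\exp(-Y_{j+1})=\prod_{\alpha\in\Sigma}
\left(\frac{1+\exp(-\gamma_\alpha)}2\pm\frac{1-\exp(-\gamma_\alpha)}2\,(-1)^{f(\alpha)}\right).
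\]
When the product is expanded, the absolute values of its coefficients sum to $1$. By small
bias and subadditivity, its mean over $f\in\Phi$ is at least
\[
\exp\Bigl(-\frac12\sum_\alpha\psi(\gamma_\alpha)\Bigr)-K^{-2}
\ \ge\ \exp\Bigl(-\frac12\sum_{q\in\cC_e}\psi(\beta_q)\Bigr)-K^{-2}.
\]
Each $q\in\cC$ lies in $\cC_e$ for a fraction $2/M$ of the edges. So by Jensen's inequality
the mean of the last exponential over all edges is at least $\exp(-Y_j)$. That exponential
is at most $1$ on the bad edges, and therefore
\[
\E[\exp(-Y_{j+1})\mid x_1,\ldots,x_j]\ge\exp(-Y_j)-K^{-2}-\Pr[e\text{ is bad}].
\]
Finally, $\E|\cC|\le18M^{j+1}\bigl((1+K^{-2})/M\bigr)^j\le50M$. Averaging over
$x_1,\ldots,x_j$ and using (\ref{bad}) proves (\ref{laplace}).
\end{proof}

\subsection{Necklaces}\label{Neck}

Put $d_j=\lceil j\lg M\rceil$ for $0\le j\le K$, so that $M^j\le2^{d_j}<2M^j$. The next lemma
groups an arbitrary supply at the leaves of a tree with no remainder at any level, while each
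group stays below a bounded number of nodes.

\begin{lem}\label{necklace}
Suppose that $2^{d_K}$ objects are placed in any way on the leaves of a complete $M$-ary tree
of depth $K$. Then there are partitions $\cP_0,\ldots,\cP_K$ of the objects, each refining the
one before, such that every part of $\cP_j$ has exactly $2^{d_K-d_j}$ objects, and the leaves
holding them have at most $9$ ancestors at level $j$.
\end{lem}

\begin{proof}
List the leaves from left to right. For each leaf, string a white bead followed by one black
bead for each of its objects. Add white beads at the end until each color has $2^{d_K}$ beads.

A {\em piece} is a union of three disjoint intervals of this string, possibly empty. We claim
that a piece with an even number of each color splits into two pieces, each with half of each
color. To see this, join its three intervals with two red beads between them, and apply necklace
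splitting with three colors. Three cuts give at most four intervals, so each group consists of
at most two maximal intervals. Each group also has exactly one red bead. Removing that bead
leaves at most three intervals of the original string, as claimed.

Start with the whole string and halve all pieces repeatedly. Let $\cP_j$ be the partition of
the black beads after $d_j$ rounds. At that stage a piece has $2^{d_K-d_j}<2M^{K-j}$ beads of
each color. An interval with $i$ white beads holds objects from at most $i+1$ consecutive
leaves. So the objects in each interval of the piece lie on at most $2M^{K-j}$ consecutive
leaves, and these have at most three ancestors at level $j$.
\end{proof}

\subsection{The Graphs}\label{Graphs}

Let $t=\lceil\lg|X|\rceil$ and $d_{K+1}=d_K+t$. Since $|X|\ge M\ge4^g$, we have
$d_{j+1}-d_j\ge2g$ for $0\le j\le K$. A {\em bag} of level $j$ is a nonempty set of at most $9$
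nodes at level $j$ of $\cD$.

We build a graph $G_0$ from a root $r$, a vertex for each $x\in X$, and two vertices $Q^-$ and
$Q^+$ for each bag $Q$. These are joined by the following internally disjoint paths, which we
call {\em threads}.
\begin{itemize}
\item For each bag $Q$ of level $j$, a thread of length $d_{j+1}-d_j-g$ joins $Q^-$ to $Q^+$.
\item A thread of length $g$ joins $r$ to $Q^+$, where $Q$ is the only bag of level $0$.
\item A thread of length $g$ joins $Q^-$ to $Q_1^+$ whenever the bag $Q$ contains the parent of
every node in the bag $Q_1$.
\item A thread of length $g$ joins $Q^-$ to $x\in X$ whenever $Q$ has level $K$ and some node in
$Q$ covers $x$.
\end{itemize}
Every thread has length at least $g$. Let $n_0$ be the number of vertices so far, and let
$L=\lceil\lg n_0\rceil$. To finish $G_0$, attach to each $x\in X$ a pendant path of length $L$,
called its {\em tail}, whose far end is its {\em tip}. Put $H=d_{K+1}+g+L$.

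For a bag $Q$ of level $j$, the distances from $r$ to $Q^+$ and $Q^-$ are $d_j+g$ and $d_{j+1}$.
The vertices of $X$ are at distance $H-L$ from $r$, and the tips are at distance $H$. The distance
from $r$ changes by one across every edge, and is monotone along each thread and tail.

\begin{lem}\label{yes}
If $\cF$ is satisfiable, then $\pi(G_0,r)\le4\cdot2^H$.
\end{lem}

\begin{proof}
Consider a configuration of size $4\cdot2^H$. If one of the first $n_0$ vertices has $2^{H-L}$
pebbles, they reach $r$. Otherwise those vertices hold fewer than $2^H$ pebbles, so the tails hold
more than $3\cdot2^H$.

Let $T$ be the $M$-ary subtree given by Lemma \ref{covering}. For each $x\in X$ choose a leaf $u$
of $T$ that covers it. The tail of $x$ and the thread from $x$ to $\{u\}^-$ form a path of length
$L+g$, so any $2^{L+g}$ pebbles on the tail can bring one pebble to $\{u\}^-$. In this way the
$M^K$ vertices $\{u\}^-$ with $u\in T_K$ receive at least
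\[
3\cdot2^{d_K+t}-|X|\ \ge\ (3\cdot2^{d_K}-1)2^t
\]
pebbles. Group the pebbles on each of these vertices into {\em packets} of $2^t$. There are at least
$3\cdot2^{d_K}-1-M^K\ge2^{d_K}$ full packets. Apply Lemma \ref{necklace} to $2^{d_K}$ of them.

Each part of $\cP_j$ determines a bag $Q$, consisting of the level $j$ ancestors of its leaves. We
show by downward induction that the packets of the part can put $2^g$ pebbles on $Q^+$. It is enough
to put $2^{d_{j+1}-d_j}$ pebbles on $Q^-$. For $j=K$ the part is one packet, which is already there.
For $j<K$ the part is a union of $2^{d_{j+1}-d_j}$ parts of $\cP_{j+1}$. Each of them can put $2^g$
pebbles on a vertex joined to $Q^-$ by a thread of length $g$, and hence one pebble on $Q^-$. This
completes the induction. The case $j=0$ gives a pebble on $r$.
\end{proof}

\begin{lem}\label{no}
If $\cF$ is unsatisfiable, then $G_0$ has an $r$-unsolvable configuration of size at least
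$K2^H/2000$.
\end{lem}

\begin{proof}
Let $C$ have $\lfloor K2^H/(1000|X|)\rfloor$ pebbles on each tip and none elsewhere. Since $K\ge1000$
and $2^H\ge|X|$, we have $K2^H/2000\le|C|\le K2^H/1000$.

Suppose that $C$ has a pebble tree, and take one with the fewest nodes. No node has the same label as
a proper descendant, since its subtree could then be replaced by that of the descendant. So the labels
from the root to any leaf form a path in $G_0$ from $r$ to a tip. Call the leaf {\em direct} if this
path has length $H$. Any other such path takes a step toward $r$. As it repeats no vertex, it must then
traverse a whole thread toward $r$, so its length is at least $H+2g$.

Let $T$ be the union of the bags $Q$ for which $Q^+$ lies on the path of some direct leaf. If it is
nonempty, $T$ is a subtree of $\cD$, and it covers every $x$ whose tip labels a direct leaf. The level
$j$ bag on the path of a direct leaf is determined by the ancestor of that leaf at depth $d_j$. Indeed,
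both children of this ancestor have the same label, which is an interior vertex of the thread leading
to $Q^+$. Hence at most $2^{d_j}<2M^j$ bags of level $j$ occur, and $|T_j|\le18M^j$.

By Lemma \ref{covering} there are at most $400|C|/K$ direct leaves. Now (\ref{kraft}) gives
\[
1\le\frac{400|C|}K\,2^{-H}+|C|\,2^{-H-2g}\le\frac K{1000}\left(\frac{400}K+\frac1{K^2}\right)<1,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Gap}]
Form $G$ from $2^H$ copies of $G_0$ by identifying their roots, and let $N=8\cdot4^H$.

Suppose that $\cF$ is satisfiable. Any $N$ pebbles on $G$ contain $2^H$ disjoint groups of $4\cdot2^H$
pebbles, each within a single copy. By Lemma \ref{yes} they put $2^H$ pebbles on $r$. Every vertex is
within distance $H$ of $r$, so $\pi(G)\le N$.

Suppose that $\cF$ is unsatisfiable. Place the configuration of Lemma \ref{no} in every copy. The first
pebble to reach $r$ would have to come from a single copy, so none does. Thus
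$\pi(G)>K4^H/2000=KN/16000$.

The numbers $M$, $|\Sigma|$ and $|\Omega|$ are at most $m^{O(\lg K)}$. Hence $|X|$, the number of bags,
$n_0$ and $2^H$ are all at most $m^{O(K\lg K)}$, and so is the time needed to build $G$. Finally, $G$ has
at least $|X|\ge2^K$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Hard}]
An algorithm whose ratio on the graph of Theorem \ref{Gap} is at most $K/16000$ decides whether $\cF$ is
satisfiable. That graph has $K\le\lg n=O(K\lg K\lg m)$.

For part 1, let $K$ be a large constant, so that the reduction is polynomial.

For part 2, assume that $\varepsilon<1$ and let $K=\lceil(\lg m)^{1/\varepsilon}\rceil$. Then
$(\lg n)^{1-\varepsilon}=O(K^{1-\varepsilon^2}\lg K)=o(K)$, and the total time is quasi-polynomial in $m$.

For part 3, fix $\delta>0$ and let $K=\lceil m^\delta\rceil$. Then $\lg n=O(K\lg^2K)$ and
$\lg\lg n\ge\lg K$, so the ratio is $o(K)$. The total time is $2^{m^{O(\delta)}}$, and $\delta$ is arbitrary.
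\end{proof}

\section{Remarks}\label{Remarks}

Theorem \ref{Hard} applies in particular to the proposal that closes \cite{Hurl}. Unless $\sP=\sNP$, every
polynomial-time rule that selects tree strategies and then solves the linear relaxation has unbounded ratio.
The theorem does not address the optimum over all tree strategies, since that number is not known to be
efficiently computable.

Lemma \ref{bwfl} is sharp up to a factor $O(\lg^2h)$. On the complete binary tree of depth $h-1$ with root $r$,
walk to a uniformly random leaf and take that leaf as the source. This is a branching strategy with capacity $2$
on each leaf, and each leaf has weight $2^{-h}$. The path partition formula for trees \cite{Chun,Hurl} gives an
$r$-unsolvable configuration of $(h-1)2^{h-1}$ pebbles on the leaves, and its weight is $(h-1)/2$.

Two gaps remain between Theorems \ref{Algo} and \ref{Hard}. One is the power of $\lg\lg n$. The other is that,
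for graphs of unbounded degree, our bounds meet only when quasi-polynomial time is allowed.

\begin{qst}
What is the best ratio for $\pi(G)$ that can be attained in polynomial time?
\end{qst}

The graphs of Section \ref{Graphs} have large maximum degree, so we also ask the following.

\begin{qst}
Can $\pi(G)$ be approximated with a constant ratio in polynomial time on graphs of bounded degree?
\end{qst}

\end{document}
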